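\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Duality Between Variable-Rate Slepian-Wolf Codes and Constant Composition Codes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Chen, He, Jagmohan, and Lastras-Monta\~{n}o which identifies the best error exponent of variable-rate Slepian-Wolf codes with that of constant composition channel codes. The encoder edits every source sequence into one fixed type class and reports the edits, and the decoder redraws its side information at the edited positions. This removes the type-by-type code construction, the separate treatment of atypical sequences, and the changes of block length in the original proof. The converse is reduced to an entropy identity and Markov's inequality. The theorem is obtained at all rates, with no additional assumption on the source.
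\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),(X_2,Y_2),\cdots$ be independent pairs with common distribution $P_{XY}$ on a finite alphabet $\mathcal{X}\times\mathcal{Y}$. An encoder that sees only $X^n=(X_1,\cdots,X_n)$ must describe it to a decoder that holds $Y^n=(Y_1,\cdots,Y_n)$. Slepian and Wolf \cite{SW73} showed that the error probability can be made to vanish at any rate above $H(X|Y)$. Chen, He, Jagmohan, and Lastras-Monta\~{n}o \cite{CHJL} asked how fast it can vanish when only the expected length of the description is constrained. Their main result \cite[Theorem 1]{CHJL} says that the best exponent at rate $R$ equals the best exponent attained over the channel $P_{Y|X}$, at rate $H(P_X)-R$, by constant composition codes whose types tend to $P_X$.

Within one type class, the link between the two problems goes back to Ahlswede \cite{Ahlswede80} and Ahlswede and Dueck \cite{AD82}: permuted copies of a channel code cover the class, and the bins of a source code cut it into channel codes. Cheng, Hanson, Datta, and Hsieh \cite{CHDH} give a finite block length version that allows quantum side information. The remaining obstacle is that a channel code has only one type, whereas the type of $X^n$ is random. In \cite{CHJL} this is overcome by adapting the code to the source. The codewords are lengthened so as to produce a code of every type near $P_X$, each of these type classes is covered, and all other sequences are sent losslessly. A second lengthening is used in the converse. Weinberger and Merhav \cite{WM15}, who extend the result to include an excess-rate exponent, also work type by type.

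We shall instead adapt the source to the code. Every source sequence, typical or not, is edited until it has the type of the given code, and the decoder edits the side information to match. Altering a few source symbols to reach a prescribed type is a device used by Weinberger and Merhav in secure lossy compression \cite{WM17}, and simulating a channel at the decoder is standard. The point here is that the two together remove the obstacle at a vanishing cost in rate and at no cost in error probability. We retain from \cite{Ahlswede80,AD82,CHJL} the covering by random permutations, which is proved where it is used, and the view of bins as channel codes.

Section \ref{sec:def} sets up the two coding problems. Section \ref{sec:main} contains the theorem and its proof, and Section \ref{sec:example} traces the construction on a small code. Section \ref{sec:conclusion} closes the paper. All logarithms are natural.

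\section{Channel Coding and Variable-Rate Slepian-Wolf Coding}\label{sec:def}

We follow the notation of \cite{CHJL}. The type of $x^n$ is $P_{x^n}$, the set of types of length $n$ is $\mathcal{P}_n(\mathcal{X})$, and the set of sequences of type $Q$ is $\mathcal{T}_n(Q)$. Write $q=|\mathcal{X}|$ and $|t|^+=\max\{t,0\}$, and let $\|\cdot\|$ be the $l_1$ norm. Three elementary estimates are needed:
\begin{align}
|\mathcal{P}_n(\mathcal{X})|&\leq(n+1)^q,\label{types}\\
|\mathcal{T}_n(Q)|&\leq e^{nH(Q)},\label{class}\\
\mathbb{E}\|P_{X^n}-P_X\|&\leq\sqrt{q/n}.\label{lln}
\end{align}
The first holds because each letter count lies in $\{0,\cdots,n\}$, and the second because each sequence of type $Q$ has probability $e^{-nH(Q)}$ under $Q^n$. The third follows from $\mathrm{Var}\,P_{X^n}(x)\leq P_X(x)/n$ and the Cauchy-Schwarz inequality. We also use the basic fact on prefix codes \cite[Ch.~5]{CT06}: for a random variable $U$ with finitely many values, the least expected length of a binary prefix code for $U$, measured in nats, lies between $H(U)$ and $H(U)+\log2$.

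A channel code $\mathcal{C}_n$ is a nonempty list of words in $\mathcal{X}^n$, one for each message.\footnote{As in \cite{CHJL}, a word may be listed more than once. Its copies are different messages, which the decoder must tell apart.} Its rate is $R(\mathcal{C}_n)=\frac1n\log|\mathcal{C}_n|$. We write $P_e(\mathcal{C}_n)$ for its average error probability over the memoryless channel $P_{Y|X}$ under maximum likelihood (ML) decoding, with a fixed rule for ties.

\begin{definition}\label{def:channel}
$E(P_X,P_{Y|X},R)$ is the supremum of the numbers $E\geq0$ with the following property. For every $\delta>0$ there are types $P_n\in\mathcal{P}_n(\mathcal{X})$ with $P_n\rightarrow P_X$, and codes $\mathcal{C}_n$ with all words in $\mathcal{T}_n(P_n)$, such that
\[
\liminf_{n\rightarrow\infty}R(\mathcal{C}_n)\geq R-\delta,\qquad
\limsup_{n\rightarrow\infty}-\frac1n\log P_e(\mathcal{C}_n)\geq E-\delta.
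\]
\end{definition}

A variable-rate Slepian-Wolf code $\varphi_n$ assigns to each $x^n$ a word of a binary prefix code, and different sequences may receive the same word. With $l(\cdot)$ denoting length in bits, its rate is
\[
R(\varphi_n)=\frac{\log 2}{n}\,\mathbb{E}\,l(\varphi_n(X^n)).
\]
We write $P_e(\varphi_n)$ for the error probability of the maximum a posteriori (MAP) estimate $\widehat{X}^n$ of $X^n$ from $(\varphi_n(X^n),Y^n)$.

\begin{definition}\label{def:source}
$E_v(P_{XY},R)$ is the supremum of the numbers $E\geq0$ with the following property. For every $\delta>0$ there are variable-rate Slepian-Wolf codes $\varphi_n$ such that
\[
\limsup_{n\rightarrow\infty}R(\varphi_n)\leq R+\delta,\qquad
\limsup_{n\rightarrow\infty}-\frac1n\log P_e(\varphi_n)\geq E-\delta.
\]
\end{definition}
Remark: The ML and MAP rules minimize the respective error probabilities among all decoders, including randomized ones. Any convenient decoder therefore gives an upper bound on $P_e(\mathcal{C}_n)$ or $P_e(\varphi_n)$.

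\section{Variable-Rate Slepian-Wolf Coding: The Reliability Function}\label{sec:main}

The idea is as follows. If $P_n\rightarrow P_X$, then on average $o(n)$ symbols of $X^n$ have to be changed to reach type $P_n$, so a variable-rate encoder can afford to report the changes. At a changed position the decoder knows the new symbol and can pass it through the channel by itself. It then holds a channel output for the edited sequence, with exactly the right distribution. In the other direction, a description of rate $R$ leaves about $n(H(P_X)-R)$ nats of uncertainty about $X^n$, or more. Once the type is revealed, this uncertainty is the mean logarithmic size of a constant composition code.

\begin{theorem}[{\cite[Theorem 1]{CHJL}}]\label{thm:main}
For every $R\geq0$,
\[
E_v(P_{XY},R)=E(P_X,P_{Y|X},H(P_X)-R),
\]
where the common value may be infinite.
\end{theorem}

\begin{IEEEproof}
We convert each kind of code into the other without changing the block length.

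\emph{From channel codes to Slepian-Wolf codes.} Let $\mathcal{C}_n$ be codes of types $P_n\rightarrow P_X$, and put $\epsilon_n=P_e(\mathcal{C}_n)$. We shall construct $\varphi_n$ with
\begin{equation}
P_e(\varphi_n)\leq4\epsilon_n,\qquad
R(\varphi_n)\leq|H(P_X)-R(\mathcal{C}_n)|^++o(1).\label{direct}
\end{equation}
By Definitions \ref{def:channel} and \ref{def:source}, this gives $E_v(P_{XY},R)\geq E(P_X,P_{Y|X},H(P_X)-R)$.

A constant encoder suffices when $\epsilon_n\geq\frac14$, so assume $\epsilon_n<\frac14$. By Markov's inequality, at least half of the messages have error probability at most $2\epsilon_n$. Their words are distinct, since two copies of a word cannot both be decoded correctly with probability above $\frac12$. Let $\mathcal{B}$ be the set of these words, and put
\[
\mathcal{T}=\mathcal{T}_n(P_n),\qquad
L=\left\lceil\frac{nq|\mathcal{T}|}{|\mathcal{B}|}\right\rceil\leq\frac{4nq|\mathcal{T}|}{|\mathcal{C}_n|}.
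\]
A uniformly random permutation of the coordinates sends any given word of $\mathcal{T}$ to a uniformly random word of $\mathcal{T}$. If we draw $L$ such permutations independently, the expected number of words of $\mathcal{T}$ that none of them sends into $\mathcal{B}$ is
\[
|\mathcal{T}|\left(1-|\mathcal{B}|/|\mathcal{T}|\right)^L\leq q^ne^{-nq}<1.
\]
Hence we can fix $\pi_1,\cdots,\pi_L$ so that each word of $\mathcal{T}$ is sent into $\mathcal{B}$ by at least one of them. The code operates as follows.
\begin{enumerate}
\item Following a fixed rule, the encoder replaces the surplus occurrences of letters in $x^n$ by letters that occur too rarely for type $P_n$. This changes $\frac n2\|P_{x^n}-P_n\|$ symbols and yields a word $v^n\in\mathcal{T}$. Set $z_i=(x_i,v_i)$ if $v_i\neq x_i$, and $z_i=*$ otherwise.

\item The encoder finds the least $j$ with $\pi_j(v^n)\in\mathcal{B}$. It sends $(z^n,j)$ using an optimal prefix code for the corresponding random pair $(Z^n,J)$.

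\item The decoder sets $\widetilde{Y}_i=Y_i$ where $z_i=*$, and elsewhere draws $\widetilde{Y}_i$ independently from $P_{Y|X}(\cdot|v_i)$. It feeds $\pi_j(\widetilde{Y}^n)$ to the ML decoder of $\mathcal{C}_n$, applies $\pi_j^{-1}$ to the decoded word, and restores $x_i$ wherever $z_i\neq*$.
\end{enumerate}

Given $X^n=x^n$, the symbols $\widetilde{Y}_i$ are independent with distributions $P_{Y|X}(\cdot|v_i)$. Thus $\pi_j(\widetilde{Y}^n)$ is distributed as the channel output for the codeword $\pi_j(v^n)\in\mathcal{B}$, and the decoder fails with probability at most $2\epsilon_n$. This holds for every $x^n$, which proves the error bound in (\ref{direct}).

For the rate, let $I$ be uniform on $\{1,\cdots,n\}$ and independent of the source. By (\ref{lln}) and $P_n\rightarrow P_X$,
\[
\Pr\{Z_I\neq*\}=\tfrac12\,\mathbb{E}\|P_{X^n}-P_n\|\rightarrow0.
\]
The alphabet of $Z_I$ is finite and does not depend on $n$, so $H(Z_I)\rightarrow0$. Since $H(Z^n)\leq\sum_iH(Z_i)=nH(Z_I|I)\leq nH(Z_I)$, we obtain from (\ref{class})
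\[
R(\varphi_n)\leq\frac{H(Z^n)+\log L+\log2}{n}
\leq H(Z_I)+H(P_n)-R(\mathcal{C}_n)+\frac{\log(8nq)}{n}.
\]
As $H(P_n)\rightarrow H(P_X)$, this proves the rate bound in (\ref{direct}).

\emph{From Slepian-Wolf codes to channel codes.} Given codes $\varphi_n$, we shall find, for all large $n$, a code $\mathcal{C}_n$ of some type $P_n$ with
\begin{equation}
\|P_n-P_X\|\leq n^{-1/4},\qquad
P_e(\mathcal{C}_n)\leq nP_e(\varphi_n),\qquad
R(\mathcal{C}_n)\geq H(P_X)-R(\varphi_n)-o(1).\label{converse}
\end{equation}
By the two definitions, this gives $E_v(P_{XY},R)\leq E(P_X,P_{Y|X},H(P_X)-R)$.

Let $U=(\varphi_n(X^n),P_{X^n})$. For each value $u$ of positive probability, let $\mathcal{C}(u)$ be the set of sequences that produce $u$. It is a constant composition code. Given $U=u$, the sequence $X^n$ is uniform on $\mathcal{C}(u)$ and $Y^n$ is its channel output. Hence $P_e(\mathcal{C}(u))\leq\Pr\{\widehat{X}^n\neq X^n|U=u\}$, and so
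\begin{equation}
\mathbb{E}P_e(\mathcal{C}(U))\leq P_e(\varphi_n).\label{meanerror}
\end{equation}
The same uniformity, together with $H(\varphi_n(X^n))\leq nR(\varphi_n)$ and (\ref{types}), gives
\begin{equation}
\mathbb{E}R(\mathcal{C}(U))=\frac{H(X^n|U)}{n}=H(P_X)-\frac{H(U)}{n}
\geq H(P_X)-R(\varphi_n)-\frac{q\log(n+1)}{n}.\label{meanrate}
\end{equation}
Discard the values $u$ for which $\mathcal{C}(u)$ violates either of the first two conditions in (\ref{converse}). By Markov's inequality, (\ref{lln}), and (\ref{meanerror}), their total probability is at most $\beta_n=\sqrt q\,n^{-1/4}+n^{-1}$. For large $n$ we have $\beta_n<1$, so some codes remain. Let $\mathcal{C}_n$ be a largest one. No $\mathcal{C}(u)$ has rate above $\log q$, and therefore
\[
\mathbb{E}R(\mathcal{C}(U))\leq R(\mathcal{C}_n)+\beta_n\log q.
\]
Combining this with (\ref{meanrate}) yields the third condition in (\ref{converse}).
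\end{IEEEproof}

One may also require an exponent to be attained at all large block lengths rather than along a subsequence; the distinction is discussed in \cite{WM15}. Since (\ref{direct}) and (\ref{converse}) hold for every large $n$, they cover this version too.

\begin{corollary}
Theorem \ref{thm:main} remains true if the limit superior in the error conditions of Definitions \ref{def:channel} and \ref{def:source} is replaced by the limit inferior.
\end{corollary}

Remark:
\begin{enumerate}
\item The direct part in \cite{CHJL} passes to block length $\lceil(1+\delta)^2n\rceil$ and builds a padded code and a covering for every type in a neighborhood of $P_X$. It also needs a lossless mode for the other types and a large deviations bound on the probability of that mode. Here the given code is used at its own length, one type class is covered, and all source sequences are encoded in the same way.

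\item The converse in \cite{CHJL} uses a tail estimate for the bin sizes and a lower bound on the size of a type class. It then pads the extracted code to length $\lceil(1+\delta)n\rceil$ to correct its type. Here (\ref{meanrate}) replaces the two estimates, and the extracted code needs no correction. Neither conversion has a slack parameter to be removed at the end.
\end{enumerate}

\section{Example}\label{sec:example}

A small example shows why the decoder redraws part of its side information. Let $X$ be a uniform bit, and let $Y$ be binary with $P_{Y|X}(0|0)=1$ and $P_{Y|X}(0|1)=p\in(0,1)$. Take $\mathcal{C}_4=\{0011,1100\}$. The only ambiguous output is $0000$, so each codeword has error probability at most $p^2$, and we keep both. The identity and the transpositions $(2\;3)$ and $(2\;4)$ suffice to send each of the six words of weight two into $\mathcal{C}_4$.

Suppose $x^4=0111$ is edited to $v^4=0011$. The encoder sends $z^4=(*,(1,0),*,*)$ and the index of the identity. With probability $(1-p)^3$ the side information is $0111$. This output is impossible under both codewords, so the error bound for $\mathcal{C}_4$ says nothing about how it is decoded. Once the second symbol is redrawn from $P_{Y|X}(\cdot|0)$, the decoder holds $(0,0,Y_3,Y_4)$, which is a true channel output for $0011$. It then recovers $x^4$ with probability at least $1-p^2$.

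\section{Concluding Remarks}\label{sec:conclusion}

Under a constraint on expected length, a memoryless source can be moved into a single type class at a vanishing cost in rate, and its side information can be moved along with it exactly. This reduces the direct part of the theorem of \cite{CHJL} to the classical argument for one type class. Together with the entropy identity used in the converse, it shows that the two kinds of code can be exchanged at the same block length, with the error probability growing by a factor of at most $4$ in one direction and $n$ in the other.

\begin{thebibliography}{9}

\bibitem{SW73}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{CHJL}
J.~Chen, D.-k. He, A.~Jagmohan, and L.~A. Lastras-Monta\~{n}o, ``On the reliability function of variable-rate Slepian-Wolf coding,'' arXiv:1505.01137, 2015; also \emph{Entropy}, vol.~19, no.~8, art.~389, 2017. References in the text are to the arXiv version.

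\bibitem{Ahlswede80}
R.~Ahlswede, ``Coloring hypergraphs: A new approach to multi-user source coding, II,'' \emph{J. Combin. Inform. System Sci.}, vol.~5, no.~3, pp.~220--268, 1980.

\bibitem{AD82}
R.~Ahlswede and G.~Dueck, ``Good codes can be produced by a few permutations,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~3, pp.~430--443, 1982.

\bibitem{CHDH}
H.-C. Cheng, E.~P. Hanson, N.~Datta, and M.-H. Hsieh, ``Duality between source coding with quantum side information and c-q channel coding,'' arXiv:1809.11143, 2018.

\bibitem{WM15}
N.~Weinberger and N.~Merhav, ``Optimum tradeoffs between the error exponent and the excess-rate exponent of variable-rate Slepian-Wolf coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015; arXiv:1401.0892.

\bibitem{WM17}
N.~Weinberger and N.~Merhav, ``A large deviations approach to secure lossy compression,'' arXiv:1504.05756, 2015.

\bibitem{CT06}
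T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Hoboken, NJ: Wiley, 2006.

\end{thebibliography}

\end{document}
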